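# Linear cumulants for colored interlacing triangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blitvić and Petrov counted colored interlacing triangles of depth two according to an energy statistic coming from LLT polynomials. They conjectured that every coefficient of the logarithm of the resulting polynomial is eventually linear in the number of colors, and that the energy is asymptotically Gaussian. We prove both conjectures. Linearity holds in every depth, with a combinatorial formula for the slopes and a threshold which is sharp in depth two. The Gaussian limit holds for every fixed weight $q>0$ in depth two, and for every fixed $q\ne1$ in arbitrary depth.

## 1. Introduction

Aggarwal, Borodin and Wheeler [ABW] introduced colored interlacing triangles as the discrete part of a central limit theorem for measures built from LLT polynomials. These objects depend on a number of colors $n$ and a depth $N$. Gaetz and Gao [GG] enumerated them for $n=3$. Blitvić and Petrov [BP] showed that for $N=2$ their number is $n!H_n$, where $H_n$ is a Genocchi median, and studied the enumeration weighted by the energy statistic of [ABW]. Throughout, $N\ge2$ is fixed and $[n]=\{1,\dots,n\}$.

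**Definition 1.1.** Place $n$ triangular arrays of dots, called **cells**, side by side. Each cell has $\ell$ dots in row $\ell$, for $1\le\ell\le N$. For $\ell<N$, let $W_\ell$ be the word obtained by reading rows $\ell$ and $\ell+1$ from left to right. Each cell contributes $u_1v_1u_2\cdots v_\ell u_{\ell+1}$, with the $u_i$ in row $\ell+1$ and the $v_i$ in row $\ell$.

A **colored interlacing triangle**, or **configuration**, of size $n$ is a coloring of the dots by $[n]$ such that every color occurs $2\ell+1$ times in $W_\ell$, alternately in rows $\ell+1,\ell,\dots,\ell+1$, for every $\ell<N$.

We call the dots of row $N$ **top** dots, and the others **low** dots. We write $c(v)$ for the color of a dot $v$ and $i(v)$ for the number of its cell.

**Definition 1.2.** For a low dot $v$ in row $\ell$, let $I_v$ be the set of colors other than $c(v)$ which occur an odd number of times before $v$ in $W_\ell$. The **energy** of a configuration is
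$$\psi=\sum_{v\text{ low}}\#\{c\in I_v: c>c(v)\}.$$

This is a parity formulation of the statistic $\psi$ of [BP], summed over consecutive rows. Replacing "odd" by "even", or $>$ by $<$, amounts to reflecting the configuration or reversing the colors, so these conventions do not affect the enumeration.

The last top dot of one cell and the first top dot of the next are adjacent in $W_{N-1}$. They therefore have different colors, and swapping them preserves interlacing and all the sets $I_v$. These swaps, observed in [BP], divide the configurations into **classes** of $2^{n-1}$ elements. Set
$$P_n(q)=\sum_{\text{classes of size }n}q^{\psi}=\sum_k a_k(n)q^k,\qquad \kappa_k(n)=k!\,[q^k]\log P_n(q).$$

In depth two, Blitvić and Petrov proved a formula for $a_1(n)$ and a lower bound of the expected order for each $a_k(n)$. Their computations indicated that $\kappa_1(n),\dots,\kappa_5(n)$ are eventually linear in $n$, the first two being $5n-10$ and $51n-216$. They made the following conjectures [BP, §§4–5].

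**Conjecture 1.3.** Let $N=2$.

(a) For every $k$, the "cumulant" $\kappa_k(n)$ is linear in $n$ for large $n$.

(b) If a configuration is chosen with probability proportional to $q^\psi$, then $\psi$ is asymptotically Gaussian as $n\to\infty$.

Our first theorem applies in all depths.

**Theorem 1.4.** *There are series $\gamma,\lambda\in1+q\mathbb Z[[q]]$, depending only on $N$, such that*
$$P_n(q)\equiv\gamma(q)\lambda(q)^n \pmod{q^{k+1}}\qquad\text{whenever } n\ge2k+1.$$
*The coefficient $\lambda_1=[q]\lambda$ equals $5$ if $N=2$, and $1$ if $N\ge3$.*

Taking logarithms, and expanding $\lambda^n=\sum_r\binom nr(\lambda-1)^r$, we obtain Conjecture 1.3(a) together with polynomiality of the coefficients.

**Corollary 1.5.** *For each $k\ge1$ there are integers $\alpha_k,\beta_k$ with $\kappa_k(n)=\alpha_kn+\beta_k$ for all $n\ge2k+1$. In the same range, $k!\,a_k(n)$ is a polynomial in $n$ with integer coefficients and leading term $(\lambda_1n)^k$.*

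A finite formula for $\alpha_k$ is given in Corollary 3.4. In depth two the threshold is sharp.

**Proposition 1.6.** *If $N=2$, then $a_k(2k)=[q^k]\,\gamma\lambda^{2k}+3^{k-1}$ for every $k\ge1$.*

Theorem 1.4 concerns formal series at $q=0$. Conjecture 1.3(b) calls for an analytic version.

**Theorem 1.7.** *The series $\gamma$ and $\lambda$ converge near $0$ and continue analytically, without zeros, along $[0,1)$. For each $q_0\in[0,1)$ there is a $\theta<1$ such that*
$$P_n(q)=\gamma(q)\lambda(q)^n\bigl(1+O(\theta^n)\bigr)$$
*uniformly in a complex neighborhood of $q_0$.*

**Corollary 1.8.** *Fix $N\ge2$ and $q>0$ with $q\ne1$. Under the $q$-weighted measure, every cumulant of the random variable $\psi$ is linear in $n$ up to an exponentially small error. The variance has positive slope, and $(\psi-\mathbb E\psi)/\sqrt{\operatorname{Var}\psi}$ converges in distribution to a standard Gaussian.*

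At $q=1$ the fluctuations have a different order.

**Theorem 1.9.** *For $N=2$ and $q=1$, the variable $n^{-3/2}\bigl(\psi-\frac12\binom n2\bigr)$ converges in distribution to a centered Gaussian of variance $\frac1{36}-\frac1{6\pi^2}$.*

Thus Conjecture 1.3(b) holds for every fixed $q>0$. We do not treat $q=1$ in depth $N\ge3$, or weights $q$ which vary with $n$.

The proofs are organized as follows. In §2 we show that all but $2\psi$ cells of a configuration are trivial in a precise sense. In §3 we cut at the trivial cells and obtain finitely many "templates" of each energy, which gives linearity. Templates were used to prove polynomiality of Severi degrees by Fomin and Mikhalkin [FM], and passing to a logarithm to obtain linear functions is the method of Block, Colley and Kennedy [BCK], Liu [L], and Liu and Osserman [LO]. We use that method, but none of their theorems. In §4 we determine the extremal configurations.

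In §5 we show that indecomposable configurations are exponentially rare for every $q<1$, by a counting argument of the kind used in Kesten's pattern theorem [K]. Theorem 1.7 follows in §6 by standard pole analysis [FS]. We treat $q=1$ in §7, and in §8 we recover the first two linear functions of [BP] by hand.

## 2. Energy and displacement

**Notation 2.1.** For a low dot $v$, set $f_v=|I_v\,\triangle\,[c(v)-1]|$, where $\triangle$ denotes symmetric difference.

The next lemma is an analogue of the Diaconis–Graham bound [DG] on the total displacement of a permutation by twice its number of inversions.

**Lemma 2.2.** *For every low dot $v$ we have*
$$|I_v|=i(v)-1,\qquad f_v\ge|c(v)-i(v)|,\qquad f_v\equiv c(v)-i(v)\pmod 2 .$$
*Moreover, $\sum_v f_v=2\psi$.*

*Proof.* Let $v$ lie in row $\ell$, and consider the part of $W_\ell$ before $v$. It has $i(v)$ more dots in row $\ell+1$ than in row $\ell$. By alternation, a color contributes $1$ to this difference if it has occurred an odd number of times, and $0$ otherwise. The color $c(v)$ contributes $1$, so $|I_v|=i(v)-1$.

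Let $d_v$ count the elements of $I_v$ larger than $c(v)$, and let $e_v=|[c(v)-1]\setminus I_v|$. Then $f_v=d_v+e_v$ and $e_v-d_v=c(v)-i(v)$, which gives the inequality and the congruence. The numbers $c(v)-i(v)$ sum to zero along each row, so $\sum e_v=\sum d_v=\psi$. ∎

Reversing the order of the colors replaces $\psi$ by $\sum_v|I_v|-\psi$. Hence
$$P_n(q)=q^{\binom N2\binom n2}P_n(1/q).\tag{2.1}$$
We also note that if $v,v'$ are consecutive dots of row $N-1$, then the set of colors of the top dots between them is
$$(I_{v'}\cup\{c(v')\})\setminus I_v,\qquad\text{where } I_v\subseteq I_{v'}\cup\{c(v')\}.\tag{2.2}$$
The first and last dots of $W_{N-1}$ have the colors of their neighbors. A class is therefore determined by the colors of its low dots and the sets $I_v$.

**Definition 2.3.** Cell $j$ is a **pivot** if

(a) $f_v=0$ for all low dots $v$ of cell $j$, and

(b) all low dots in cells to the left of cell $j$ have colors less than $j$.

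We write $\nu$ for the number of cells which are not pivots.

These notions depend only on the class. By Lemma 2.2, condition (a) forces the low dots of cell $j$ to be exactly the low dots of color $j$. Given (a), condition (b) is equivalent to asking that all low dots to the right have colors greater than $j$. It follows that reflecting a configuration and simultaneously reversing its colors preserves the pivots, as well as the numbers $f_v$. We call this operation the **flip**.

**Proposition 2.4.** *Every configuration satisfies $\nu\le2\psi$.*

*Proof.* For each low dot with $f_v>0$, put
$$C_v=\{i(v)\}\cup\{j: i(v)<j<c(v)\}.$$
Lemma 2.2 gives $|C_v|\le f_v$. If cell $j$ fails (a), then $j\in C_v$ for a dot $v$ of that cell. If it satisfies (a) and fails (b), there is a low dot with $i(v)<j<c(v)$, and again $j\in C_v$. Thus
$$\nu\le\sum_{f_v>0}|C_v|\le\sum_v f_v=2\psi.\tag{2.3}$$
∎

## 3. Templates and the formal logarithm

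**Lemma 3.1.** *Classes of size $n$ with a pivot at $j$ are in bijection with pairs consisting of a class of size $j$ whose last cell is a pivot and a class of size $n-j+1$ whose first cell is a pivot. Energy is additive under this bijection, and pivots correspond to pivots.*

*Proof.* Let $v$ and $v'$ be the first and last dots of row $N-1$ in the pivot, and consider $W_{N-1}$. A color less than $j$ has all its low dots before $v$ and occurs an odd number of times before $v$. So all its occurrences precede $v$. A color greater than $j$ has no low dot before $v'$ and occurs an even number of times before $v'$. So all its occurrences follow $v'$. The color $j$ has one top dot before $v$, one after $v'$, and fills the top dots between them.

Take the first $j$ cells and recolor their last top dot by $j$. Take the cells $j,\dots,n$, recolor their first top dot by $j$, and subtract $j-1$ from the colors. By the preceding paragraph, we obtain two configurations. Conversely, two configurations as in the statement can be glued along their pivots, taking the first top dot of the common cell from the left configuration and the last from the right one.

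These operations are mutually inverse and commute with swaps. Colors greater than $j$ belong to no $I_v$ in the cells up to $j$, and colors less than $j$ belong to every $I_v$ in the cells from $j$ on. Hence the numbers $f_v$ and the pivots are unchanged. Additivity follows from Lemma 2.2. ∎

**Definition 3.2.** A **template** is a class of size at least $3$ whose only pivots are its first and last cells.

**Notation 3.3.** Let $B(x)$ be the sum of $q^\psi x^\nu$ over all templates. Let $A(x)$ be the same sum over nonempty classes without pivots, and $U(x)$ the same sum over classes whose only pivot is the last cell.

By the flip, $U$ also enumerates classes whose only pivot is the first cell. By (2.2), there is just one class of size $2$ with two pivots, and it has energy $0$. Cutting at all pivots therefore gives
$$G(x):=\sum_{n\ge1}P_n(q)x^n=A(x)+\frac{xU(x)^2}{1-x-xB(x)}.\tag{3.1}$$

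*Proof of the congruence in Theorem 1.4.* Consider the ring
$$\mathcal R=\Bigl\{\sum_{k\ge0}p_k(x)q^k:\ p_k\in\mathbb Z[x],\ \deg p_k\le2k\Bigr\}.$$
By Proposition 2.4, it contains $A$, $B$ and $U$, and modulo $q$ we have $A\equiv B\equiv0$ and $U\equiv1$. There is a unique $\xi\in1+q\mathbb Z[[q]]$ with
$$\xi=1-\xi B(\xi).\tag{3.2}$$
For $F\in\mathcal R$, define
$$F^*(x)=\frac{xF(x)-\xi F(\xi)}{x-\xi}.$$
This operation sends $q^kx^m$ to $q^k\sum_{a=0}^m x^a\xi^{m-a}$, so it preserves $\mathcal R$.

Put $E=(1+B)^*$. Then $1-x-xB=(\xi-x)E$. Since $E\equiv1\pmod q$, it is a unit of $\mathcal R$. Set
$$F=U^2/E,\qquad \gamma=F(\xi),\qquad\lambda=1/\xi .$$
Equation (3.1) becomes
$$G(x)-\frac{\gamma}{1-\lambda x}=A(x)-F^*(x).\tag{3.3}$$
The right side lies in $\mathcal R$, so its coefficient of $q^kx^n$ vanishes for $n\ge2k+1$. This is the required congruence. ∎

**Corollary 3.4.** *We have*
$$\frac{\alpha_k}{k!}=\sum_{r=1}^k\frac{(-1)^{r-1}}r\sum_{(\tau_1,\dots,\tau_r)}\binom{\nu(\tau_1)+\dots+\nu(\tau_r)+r-1}{r-1},$$
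*where the inner sum is over sequences of templates of total energy $k$. In particular, $\lambda_1$ is the number of templates of energy $1$.*

*Proof.* Lagrange inversion applied to (3.2) gives
$$\log\lambda=-\log\xi=\sum_{r\ge1}\frac{(-1)^{r-1}}{r!}\,\frac{d^{r-1}}{dx^{r-1}}\bigl(x^{r-1}B(x)^r\bigr)\Big|_{x=1}.$$
Now take the coefficient of $q^k$. ∎

## 4. Extremal configurations

We first describe classes of depth two. Let $\sigma_j$ be the color of the low dot in cell $j$, and write $I_j,f_j,C_j$ for the data attached to this dot. Let $S_j$ be the set of $i<j$ such that the second top dot of color $\sigma_i$ comes after this dot. Let $T_j$ be the set of $i>j$ such that the first top dot of color $\sigma_i$ comes before it. Then
$$I_j=\sigma(R_j),\qquad\text{where } R_j=([j-1]\setminus S_j)\cup T_j.\tag{4.1}$$
By Lemma 2.2 and the definitions,
$$|S_j|=|T_j|=:h_j,\qquad S_{j+1}\subseteq S_j\cup\{j\},\qquad T_j\subseteq T_{j+1}\cup\{j+1\}.\tag{4.2}$$

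**Definition 4.1.** A **shape** is a family of sets $S_j\subseteq[j-1]$ and $T_j\subseteq[n]\setminus[j]$ satisfying (4.2). The numbers $h_j$ are its **heights**.

Classes are in bijection with pairs consisting of an arbitrary permutation $\sigma$ and an arbitrary shape. Indeed, the disjoint sets $(S_j\cup\{j\})\setminus S_{j+1}$ and $(T_{j+1}\cup\{j+1\})\setminus T_j$ have two elements in total. Their images under $\sigma$ color the two top dots between the $j$th and $(j+1)$st low dots. Cell $j$ is a pivot exactly when $h_j=0$, $\sigma_j=j$ and $\sigma([j-1])=[j-1]$.

For $F\in\mathcal R$, put $\overline F(y)=\sum_ky^k\,[q^kx^{2k}]F$. The map $F\mapsto\overline F$ is a ring homomorphism, and $\overline{F^*}=\overline F$.

**Lemma 4.2.** *Let $N=2$ and $w=y/(1-7y)$. Then $\overline A=w$, $\overline U=1+2w$ and $\overline B=4w$.*

*Proof.* Suppose $\nu=2\psi$. Equality in (2.3) gives $|C_j|=f_j$ whenever $f_j>0$. If $f_j>0$ and $\sigma_j\le j$, it follows that $f_j=1$, and then $\sigma_j=j-1$ by Lemma 2.2. Applying the flip, we see that $f_j>0$ and $\sigma_j\ge j$ imply $f_j=1$ and $\sigma_j=j+1$.

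So $\sigma$ is a product of disjoint adjacent transpositions, and $f_j=1$ at the cells which it moves. All the $C_j$ are singletons, so the other cells are pivots. Conversely, these conditions imply $\nu=2\psi$.

We count the possible shapes. If $\sigma$ transposes $j$ and $j+1$, then by (4.1) the conditions $f_j=f_{j+1}=1$ say that $T_j\subseteq\{j+1\}$ and $S_{j+1}\subseteq\{j\}$. The inclusions (4.2) between these two cells then hold automatically. Thus the choices at the two ends of a transposed pair are independent.

Where two transposed pairs meet, the adjacent heights can be $(0,0)$, $(1,0)$, $(0,1)$ or $(1,1)$, and (4.2) allows $1+1+1+4=7$ choices. Where a pair meets a pivot there are $2$ choices. At an end of the configuration the height is $0$, and there is one choice. A run of $m$ pairs therefore contributes $7^{m-1}y^m$, multiplied by $2$ for each adjacent pivot. ∎

*Proof of Proposition 1.6.* With $F$ as in (3.3), we find
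$$\overline{A-F^*}=w-\frac{(1+2w)^2}{1+4w}=-1+\frac{y}{1-3y}.$$
Its coefficient of $y^k$ is $3^{k-1}$ for $k\ge1$. ∎

The next lemma completes the proof of Theorem 1.4.

**Lemma 4.3.** *There are five templates of energy $1$ if $N=2$, and one if $N\ge3$.*

*Proof.* For $N=2$, Lemma 4.2 gives four with $\nu=2$. The only template with $\nu=1$ has $\sigma=123$ and heights $(0,1,0)$, and its energy is $1$.

Let $N\ge3$ and $\sum f_v=2$. Call a dot *displaced* if $c(v)\ne i(v)$. Suppose first that no low dot is displaced. Then $f_v=0$ below row $N-1$, and $f_v$ is even in row $N-1$. By (2.2), $I_v$ is constant along this row within each cell. Hence $\sum f_v$ is a multiple of $2(N-1)$, a contradiction.

Since displacements sum to zero in each row, exactly two low dots are displaced. They lie in one row, and consist of a dot $v_1$ of color $i+1$ in some cell $i$ and a dot $v_2$ of color $i$ in cell $i+1$. All other $f_v$ vanish, so all other cells are pivots. The template thus has size $4$, and $i=2$.

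Interlacing requires a dot of color $3$ to the left of $v_1$ in the next row. That dot is displaced, so $v_1$ and $v_2$ lie in row $N-1$. Interlacing with row $N-2$ forces $v_1$ to be last in its cell and $v_2$ to be first in its cell.

Let $v_0,v_1,v_2,v_3$ be consecutive in row $N-1$. We have $I_{v_0}=\{1\}$ and $I_{v_3}=\{1,2\}$, so (2.2) forces $I_{v_1}=\{1\}$ and $I_{v_2}=\{1,3\}$. This determines the class. It is realized by coloring the four top dots between $v_0$ and $v_3$ by $3,2,3,2$ and leaving the remaining top dots undisplaced. ∎

## 5. Indecomposable configurations

In this section $0<q<1$ is fixed, and we work with configurations rather than classes. Write $Z_n(q)=2^{n-1}P_n(q)$ for $n\ge1$, and $Z_0=1$. The **weight** of a configuration is $q^\psi$.

**Definition 5.1.** Let $O_j$ be the set of colors which occur both in the first $j$ cells and in the remaining cells. A configuration of size $n$ is **indecomposable** if $O_j\ne\emptyset$ for $0<j<n$. Let $J_n(q)$ be the total weight of the indecomposable configurations of size $n$.

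The energy is a sum over pairs of colors $c<c'$, each pair contributing the number of low dots $v$ of color $c$ with $c'\in I_v$. This contribution is at most $\rho:=\binom N2$, and depends only on the subwords of the $W_\ell$ formed by the two colors. If all dots of color $a$ lie in cells to the left of all dots of color $b$, then the pair contributes
$$\rho\ \text{ if } a>b,\qquad 0\ \text{ if } a<b.\tag{5.1}$$
In particular, energy is additive under the **direct sum**, in which one configuration is placed to the right of another and given larger colors.

Put $\pi_n=\prod_{i=1}^n(1-q^{\rho i})$. The sum of $q^{\rho\,\mathrm{inv}}$ over shuffles of two ordered sets of sizes $a$ and $b$ is the Gaussian binomial coefficient
$$\frac{\pi_{a+b}}{\pi_a\pi_b}\le\frac1{\pi_\infty}.\tag{5.2}$$
Splitting off the first indecomposable block and using (5.1), we get
$$\sum_{n\ge0}\frac{Z_n}{\pi_n}x^n=\frac1{1-\mathcal J(x,q)},\qquad \mathcal J(x,q):=\sum_{n\ge1}\frac{J_n}{\pi_n}x^n.\tag{5.3}$$
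A $q$-exponential identity of this kind is proved for depth two in [BP].

For fixed $j$, let $m_\ell(c)$ be the number of dots of color $c$ in row $\ell$ of the first $j$ cells, and set $m_0(c)=0$.

**Lemma 5.2.** *We have $\sum_{j=1}^{n-1}|O_j|\le6\psi+2Nn$.*

*Proof.* By interlacing, $m_\ell(c)-m_{\ell-1}(c)\in\{0,1\}$ for $1\le\ell\le N$. Let $D_{\ell,j}$ be the set of colors for which this difference is $1$. A color of $O_j$ lies in some but not all of these $N$ sets, so
$$O_j\subseteq\bigcup_\ell\,(D_{\ell,j}\,\triangle\,[j]).$$
A color whose dot in row $1$ is $v$ lies in $D_{1,j}\,\triangle\,[j]$ for exactly $|c(v)-i(v)|$ values of $j$. Hence $\ell=1$ contributes at most $2\psi$ in total.

For $\ell\ge2$, let $v$ be the last dot of row $\ell-1$ in cell $j$. Then $D_{\ell,j}$ consists of $I_v$ and one more color, and so
$$|D_{\ell,j}\,\triangle\,[j]|\le 2+|I_v\,\triangle\,[j-1]|\le2+f_v+|c(v)-j|\le2+2f_v .$$
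These terms sum to at most $2Nn+4\psi$. ∎

**Lemma 5.3.** *The limit $\mu(q)=\lim Z_n(q)^{1/n}$ exists, satisfies $2\le\mu(q)<\infty$, and $Z_n(q)\le\mu(q)^n$ for all $n$.*

*Proof.* Direct sums give $Z_{m+n}\ge Z_mZ_n$, and $Z_n\ge2^{n-1}$. By Fekete's lemma it suffices to bound $Z_n$ exponentially.

Let $b=\binom{N+1}2$, and let $\Delta=\sum|c(u)-i(u)|$, summed over all $bn$ dots. If $u$ has color $c$ and $v$ is the dot of color $c$ in row $1$, then $|c-i(u)|\le f_v+\#\{j:c\in O_j\}$. Lemma 5.2 gives $\Delta\le b(8\psi+2Nn)$. With $r=q^{1/(8b)}$, we therefore have $q^\psi\le q^{-Nn/4}r^\Delta$. Summing over arbitrary colorings of the dots yields
$$Z_n\le q^{-Nn/4}\Bigl(\frac{1+r}{1-r}\Bigr)^{bn}.$$
∎

We now cut an indecomposable configuration at a position crossed by few colors. Fix an integer $K$. If $1\le|O_j|\le K$, we call $j$ **narrow**. Its **type** is the list of vectors $(m_1(c),\dots,m_N(c))$ for $c\in O_j$, in increasing order of $c$. There are finitely many types.

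For each type which occurs, choose a configuration and a position of that type with as few cells as possible to its right. Call those cells the **right cap** of the type. Choose a **left cap** in the same way. Let $M$ bound the number of cells in any cap.

Let $\omega$ be indecomposable, with a narrow position $j$. Write $O=O_j$, and let $X$ and $Y$ be the sets of colors occurring only to the left and only to the right of this position. Form $\omega'$ by attaching the right cap to the first $j$ cells of $\omega$. We identify the crossing colors of the cap with those of $O$ in increasing order. The other colors of the cap keep their relative order and are declared larger than all of $X\cup O$.

Since the types agree, every color alternates correctly in every $W_\ell$. After renaming the colors in order, $\omega'$ is thus a configuration. Similarly, form $\omega''$ by attaching the left cap to the remaining cells of $\omega$, with the new colors declared smaller than all of $O\cup Y$.

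**Lemma 5.4.** *The configurations $\omega'$ and $\omega''$ are indecomposable. There is a constant $C_1=C_1(N,K,q)$ such that the pairs $(\omega,j)$ of a given type which produce given $\omega'$ and $\omega''$ have total weight at most $C_1q^{\psi(\omega')+\psi(\omega'')}$.*

*Proof.* Whether a color crosses a position can be read from the cells on either side alone. So the first $j$ positions of $\omega'$ are crossed by the same colors as in $\omega$. If a later position of $\omega'$ were not crossed, truncating there would contradict the minimality of the right cap. The argument for $\omega''$ is symmetric.

A pair of colors in $X\cup O$ which meets $X$ contributes the same energy to $\omega'$ as to $\omega$, because it forms the same subwords. A pair consisting of a color of $X$ and a new color contributes $0$, by (5.1). There are at most $K+M$ colors of $\omega'$ outside $X$. The corresponding statements hold for $\omega''$. Applying (5.1) to the pairs in $X\times Y$, we obtain
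$$\psi(\omega)\ge\psi(\omega')+\psi(\omega'')+\rho\cdot\#\{(a,b)\in X\times Y:a>b\}-2\rho\binom{K+M}2 .$$

Given the type, we can remove the caps from $\omega'$ and $\omega''$. This recovers $j$, the two halves of $\omega$, the identification of their crossing colors, and the orders on $X\cup O$ and $O\cup Y$. The only missing information is the shuffle of $X$ with $Y$. Summing over shuffles by (5.2) proves the bound. ∎

**Proposition 5.5.** *We have $\limsup J_n(q)^{1/n}<\mu(q)$.*

*Proof.* Write $\mu=\mu(q)$, and choose $K\ge16N$ so that $q^{K/96}\mu(\sqrt q)\le1$. Let $g(\omega)$ be the number of narrow positions. All sums below are over indecomposable $\omega$ of size $n\ge2$.

If $g(\omega)<(n-1)/2$, then $\sum|O_j|\ge Kn/4$, and Lemma 5.2 gives $\psi\ge Kn/48$. These configurations have total weight at most $q^{Kn/96}Z_n(\sqrt q)\le1$.

Next, mark $m$ narrow positions of $\omega$ and cut at the leftmost mark. The other marks are narrow positions of $\omega''$, so we can continue. We obtain $m$ types and $m+1$ indecomposable pieces $\omega_0,\dots,\omega_m$. By Lemma 5.4 and induction, the marked configurations producing given types and pieces have total weight at most $C_1^mq^{\sum\psi(\omega_i)}$.

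For given types, the total size of the pieces is a fixed number $n'\le n+2Mm$. Since the pieces are indecomposable, their direct sum determines them. Hence the sum of $q^{\sum\psi(\omega_i)}$ over all possible sequences of pieces is at most $Z_{n'}\le\mu^{n+2Mm}$. Summing over types, we find a constant $C$, independent of $m$ and $n$, such that
$$\sum_\omega\binom{g(\omega)}mq^{\psi(\omega)}\le C^m\mu^n .$$
Multiply by $\epsilon^m$, where $\epsilon=1/(2C)$, and sum over $m\ge0$. This gives $\sum_\omega(1+\epsilon)^{g(\omega)}q^{\psi(\omega)}\le2\mu^n$. Therefore
$$J_n\le1+2(1+\epsilon)^{-(n-1)/2}\mu^n ,$$
and the proposition follows because $\mu\ge2$. ∎

## 6. Proof of the asymptotic formula

*Proof of Theorem 1.7.* Let $0<q_0<1$ and $x_0=1/\mu(q_0)$. Hölder's inequality gives
$$J_n(q_0^{1-\epsilon/2})\le J_n(q_0)^{1-\epsilon}Z_n(\sqrt{q_0})^{\epsilon}.$$
Take $\epsilon$ small and apply Proposition 5.5 and Lemma 5.3. We see that the series $\mathcal J(x,q)$, whose coefficients are nonnegative, converges on a polydisc containing $(x_0,q_0)$ in its interior.

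At $q=q_0$, the series (5.3) has radius of convergence $x_0$. This forces $\mathcal J(x_0,q_0)=1$. As the coefficient of $x$ in $\mathcal J$ is positive, $x_0$ is the only zero of $1-\mathcal J(x,q_0)$ in $|x|\le x_0$, and it is simple.

By Rouché's theorem, for $q$ near $q_0$ there is a single zero $x(q)$ in a fixed, slightly larger disc, and it depends holomorphically on $q$. Cauchy's formula now gives, uniformly near $q_0$,
$$\frac{Z_n(q)}{\pi_n}=\frac{x(q)^{-n-1}}{\partial_x\mathcal J(x(q),q)}\bigl(1+O(\theta^n)\bigr).$$
Since $\pi_n\to\pi_\infty\ne0$ exponentially fast, $P_n(q)$ has the asserted form, with growth rate $1/(2x(q))$.

For $q_0=0$ we use (3.1). The coefficient of $q^k$ in $A$, $B$ or $U$ involves only configurations of energy $k$ and size at most $2k+2$. Their number is at most $2^k\sum_{n\le2k+2}Z_n(1/2)$, which grows at most exponentially in $k$. So these series converge for $|x|<3$ and small $|q|$. At $q=0$ the denominator of (3.1) is $1-x$. The same pole argument applies, and its pole and residue give the series $\lambda$ and $\gamma$ of §3.

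The functions obtained near different points agree on overlaps, since they equal $\lim P_{n+1}/P_n$ and $\lim P_n/\lambda^n$. ∎

*Proof of Corollary 1.8.* By (2.1) we may assume $q<1$. Put $\Lambda(t)=\log\lambda(qe^t)$ and $\Gamma(t)=\log\gamma(qe^t)$. Uniformly for small complex $t$,
$$\log\mathbb E e^{t\psi}=n\bigl(\Lambda(t)-\Lambda(0)\bigr)+\Gamma(t)-\Gamma(0)+O(\theta^n).$$
Cauchy's estimates give the statement about cumulants. Substituting $t=is/\sqrt n$ gives the Gaussian limit, provided that $\Lambda''(0)>0$.

To check this, write $\mathcal J=\sum b_{m,k}x^mq^k$ and $p_{m,k}=b_{m,k}\,x(q)^mq^k$. Differentiating $\mathcal J(\tfrac12e^{-\Lambda(t)},qe^t)=1$ twice, we get
$$\Lambda''(0)\sum m\,p_{m,k}=\sum\bigl(k-m\Lambda'(0)\bigr)^2p_{m,k}.$$
The coefficient of $x$ in $\mathcal J$ is $1/(1-q^\rho)$, so $p_{1,0}$ and $p_{1,\rho}$ are both positive. The right side is therefore positive. ∎

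## 7. The uniform measure

Let $N=2$ and $q=1$. The permutation and the shape of §4 are then independent and uniform. We first find the limit of the heights.

**Lemma 7.1.** *As $n\to\infty$, we have $\max_j\bigl|h_j/n-\frac1\pi\sin(\pi j/n)\bigr|\to0$ in probability.*

*Proof.* By (4.2), we have $h_1=h_n=0$ and $s_j:=h_{j+1}-h_j\in\{-1,0,1\}$. The number of shapes with given heights is
$$w(h)=\prod_{j=1}^{n-1}\binom{h_j+1}{h_{j+1}}\binom{h_{j+1}+1}{h_j}=\prod_{j=2}^{n-1}(h_j+1)^2\prod_{j=1}^{n-1}2^{-|s_j|}.$$

The total number of shapes is $2^{1-n}H_n$ by [BP, Theorem 2.2]. The Genocchi medians have the classical Stieltjes continued fraction with coefficients $\lceil j/2\rceil^2$, recalled in [BP, §2.3]. The secant numbers $\mathcal E_{2n}$ have the one with coefficients $j^2$ [F]. Comparing coefficients gives $H_n\ge4^{-n}\mathcal E_{2n}$. Since
$$\mathcal E_{2n}=2(2n)!\,(2/\pi)^{2n+1}\bigl(1-3^{-2n-1}+5^{-2n-1}-\cdots\bigr),$$
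we get $H_n\ge(2n)!\,\pi^{-2n}$. So there are at least $2^n(n/\pi e)^{2n}$ shapes.

For $1\le j<n$, put $\vartheta_j=2\log\cot(\pi j/2n)$. Let $\mathbb Q$ be the law under which the steps $s_j\in\{-1,0,1\}$ are independent, with
$$\mathbb Q(s_j=s)=\frac{2^{-|s|}e^{\vartheta_js}}{1+\cosh\vartheta_j}=\tfrac12\sin^2(\pi j/n)\,2^{-|s|}e^{\vartheta_js}.$$
Under this law $s_j$ has mean $\cos(\pi j/n)$.

By the mean value theorem, for $2\le j<n$ we have $\vartheta_{j-1}-\vartheta_j=2/g_j$, where $g_j=\frac n\pi\sin(\pi t_j/n)$ and $j-1<t_j<j$. Apply $z\le e^{z-1}$ to $z=(h_j+1)/g_j$ and sum by parts. This gives
$$\prod_{j=2}^{n-1}(h_j+1)^2\le e^{\vartheta_1-\vartheta_{n-1}}\prod_{j=2}^{n-1}(g_j/e)^2\prod_{j=1}^{n-1}e^{\vartheta_js_j}.$$
Both $\vartheta_1-\vartheta_{n-1}$ and the total variation of $\log\sin$ on $[\pi/n,\pi-\pi/n]$ are $O(\log n)$. Consequently
$$w(h)\le n^{O(1)}\,2^n(n/\pi e)^{2n}\,\mathbb Q(s_1,\dots,s_{n-1}).$$
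Thus any event concerning the heights has probability at most $n^{O(1)}$ times its $\mathbb Q$-probability. Under $\mathbb Q$, Hoeffding's inequality makes a deviation of $\epsilon n$ in any partial sum of the steps exponentially unlikely. The lemma follows. ∎

Define $l_i\le i\le r_i$ by the conditions that $i\in T_j$ exactly for $l_i\le j<i$, and $i\in S_j$ exactly for $i<j\le r_i$. Put $z_i=n+1-l_i-r_i$.

**Lemma 7.2.** *We have $n^{-3}\sum_iz_i^2\to\frac13-\frac2{\pi^2}$ in probability.*

*Proof.* By Lemma 7.1, it suffices to condition on deterministic heights having the stated uniform limit. The families $(S_j)$ and $(T_j)$ are then independent. Each $S_{m+1}$ is a uniform $h_{m+1}$-element subset of $S_m\cup\{m\}$. If $i/n\to x$ and $j/n\to y$ with $0<x<y<1$, it follows that
$$\mathbb P(r_i\ge j)=\prod_{m=i}^{j-1}\frac{h_{m+1}}{h_m+1}\longrightarrow\frac{\sin\pi y}{\sin\pi x}\exp\Bigl(-\int_x^y\frac{\pi\,dt}{\sin\pi t}\Bigr)=\frac{1+\cos\pi y}{1+\cos\pi x}.$$

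The probability that a step retains two specified elements is $h_{m+1}(h_{m+1}-1)/\bigl((h_m+1)h_m\bigr)$. For $m/n$ bounded away from $0$ and $1$, this is the square of the probability for one element, multiplied by $1+O(n^{-2})$. Hence $r_i/n$ and $r_{i'}/n$ are asymptotically independent for distinct $i,i'$ in this range. The same holds for the $l_i$ by reflection.

By bounded convergence, the variance of $n^{-1}\sum(z_i/n)^2$ tends to zero. Changing coordinates by $u=\pi(x-\frac12)$, we see that its mean tends to $\pi^{-2}\,\mathbb E(L+R)^2$. Here $u$ is uniform on $[-\frac\pi2,\frac\pi2]$, and given $u$, the variables $L$ and $R$ are independent with densities
$$\frac{\cos v}{1+\sin u}\ \text{ on }[-\tfrac\pi2,u],\qquad\frac{\cos v}{1-\sin u}\ \text{ on }[u,\tfrac\pi2].$$

The sum of the unconditional densities of $L$ and $R$ is
$$\frac{\cos v}\pi\Bigl(\frac{\cos v}{1+\sin v}+\frac{\cos v}{1-\sin v}\Bigr)=\frac2\pi,$$
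so $\mathbb EL^2+\mathbb ER^2=\pi^2/6$. Put $\phi(u)=\int_u^{\pi/2}v\cos v\,dv=\frac\pi2-u\sin u-\cos u$. Integration by parts gives
$$\mathbb E(LR)=-\frac1\pi\int_{-\pi/2}^{\pi/2}\frac{\phi(u)^2}{\cos^2u}\,du=-\frac2\pi\int_{-\pi/2}^{\pi/2}\phi(u)\,u\sin u\,du=\frac{\pi^2}{12}-1 .$$
Therefore $\mathbb E(L+R)^2=\pi^2/3-2$. ∎

*Proof of Theorem 1.9.* Realize $\sigma$ as the relative order of independent uniform variables $Y_1,\dots,Y_n$ on $[0,1]$, independent of the shape. By (4.1),
$$\psi=\sum_j\sum_{i\in R_j}\mathbf 1_{Y_i>Y_j}.$$
Following Hoeffding [H], write $\mathbf 1_{Y_i>Y_j}=\frac12+Y_i-Y_j+\varepsilon_{ij}$. The variable $\varepsilon_{ij}=-\varepsilon_{ji}$ is bounded, and has conditional mean zero given either $Y_i$ or $Y_j$. So these variables are uncorrelated for distinct unordered pairs.

We have $|R_j|=j-1$, and $i$ belongs to $(n-r_i)+(i-l_i)$ of the sets $R_j$. The coefficient of $Y_i$ is therefore $z_i$, and $\sum z_i=0$. Thus
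$$\psi-\frac12\binom n2=\sum_iz_i\Bigl(Y_i-\frac12\Bigr)+\varepsilon,\qquad\mathbb E\varepsilon^2=O(n^2).$$
Given the shape, the sum on the right has independent centered terms bounded by $n$, and its variance is $\frac1{12}\sum z_i^2$. Lemma 7.2 and Lindeberg's theorem complete the proof. ∎

## 8. Examples of small energy

**Example 8.1.** Let $N=2$. The table lists the classes of energy $1$ and $2$ which contribute to $B$ and $U$. Each permutation is followed by its number of shapes, counted from (4.1) and (4.2).

| $\psi$ | templates | only pivot is the last cell |
|---|---|---|
| 1 | 123 (1), 1324 (4) | 213 (2) |
| 2 | 1234 (4), 1324 (2), 12435 (10), 13245 (10), 13425 (10), 14235 (10), 14325 (9), 132546 (28) | 2134 (5), 2314 (5), 3124 (4), 3214 (3), 21435 (14) |

Hence, modulo $q^3$,
$$B=(x+4x^2)q+(6x^2+49x^3+28x^4)q^2,\qquad U=1+2x^2q+(17x^3+14x^4)q^2 .$$
The formulas of §3 give $\lambda=1+5q+38q^2$, $U(\xi)=1+2q+11q^2$ and $E(\xi)=1+14q+224q^2$. Therefore
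$$\log\lambda=5q+\tfrac{51}2q^2+\cdots,\qquad\log\gamma=-10q-108q^2+\cdots .$$
We conclude that
$$\kappa_1(n)=5n-10\quad(n\ge3),\qquad\kappa_2(n)=51n-216\quad(n\ge5),$$
in agreement with [BP]. In particular, $a_2(n)=\frac12(25n^2-49n-116)$ for $n\ge5$. At $n=4$ this polynomial equals $44$, so Proposition 1.6 gives $a_2(4)=47$.

**Remark 8.2.** We have not recomputed the constants found in [BP] for $k=3,4,5$. By Corollary 1.5, a proposed linear formula for $\kappa_k(n)$ holds for all $n\ge2k+1$ as soon as it holds for two such values of $n$.
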